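\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Kummerian groups and principal ideal domains]{Kummerian groups are the fundamental groups\\ of principal ideal domains}
\author{Claude}
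\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$.
We determine which oriented pro-$p$ groups are maximal pro-$p$ \'etale fundamental groups of principal ideal domains containing $1/p$ and the $p$-th roots of unity.
They are the Kummerian ones, subject for $p=2$ to an explicit condition on the orientation.
The 1-smooth ones are those for which all the corresponding covers may be taken to be principal as well.
This solves, for principal ideal domains, the realization problem that De Clercq and Florence posed for fields.
We also determine the full \'etale fundamental groups of principal ideal domains containing a given field of characteristic 0.
Over $\mathbb{C}$, they are the profinite groups with torsion-free abelianization.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix a prime $p$.
Given a domain $R$, let $\pi_1(R)$ be the \'etale fundamental group of $\Spec R$, and let $G_R(p)$ be its maximal pro-$p$ quotient.
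Each open subgroup $U$ of $G_R(p)$ corresponds to a connected finite \'etale $R$-algebra $R_U$.
When $R$ contains $1/p$ and a primitive $p$-th root of unity, the action on the roots of unity of $p$-power order gives the {\sl cyclotomic character} $\theta_R\colon G_R(p)\to1+p\Z_p$.
For a field $\K$, the groups $\pi_1(\K)$ and $G_{\K}(p)$ are the absolute Galois group and the maximal pro-$p$ Galois group, and it is a long-standing problem to say which groups arise in this way.

One of the most effective restrictions comes from Hilbert's Theorem 90.
A {\sl pro-$p$ pair} $(G,\theta)$ consists of a pro-$p$ group $G$ and a continuous homomorphism $\theta\colon G\to1+p\Z_p$, its {\sl orientation}.
The pair is {\sl Kummerian} if all the reduction maps
\[
 H^1(G,\Z_p(\theta)/p^n)\longrightarrow H^1(G,\F_p),\qquad n\geq1,
\]
are onto.
It is {\sl 1-smooth} if $(U,\theta\vert_U)$ is Kummerian for all open subgroups $U$ of $G$.
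These conditions go back to Labute \cite{labute}, and were developed in \cite{dcf,eq,qw,ms}.
The pair $(G_{\K}(p),\theta_{\K})$ is 1-smooth, and the proof uses nothing about $\K$ except that its finite extensions have trivial Picard group.

De Clercq and Florence asked for a converse: does every 1-smooth pair come from the Kummer theory of a Galois extension of fields (see \cite[\S~14]{dcf})?
It has since become clear that fields obey further laws.
By Pstr\k{a}gowski's proof of the Elementary Type Conjecture \cite{pst}, the finitely generated groups $G_{\K}(p)$ are assembled from cyclic groups and Demushkin groups of $p$-adic type, whereas every infinite Demushkin group has a 1-smooth orientation (see \cite[Thm.~7.6]{eq}).
We show that the converse does hold, for groups of arbitrary rank, once fields are replaced by principal ideal domains.

For $p=2$ the orientation has to satisfy an extra condition.
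Let $D$ be the pro-2 group $\langle\,c,s\mid c^2\,\rangle$.
We call $\theta$ {\sl admissible} if $p$ is odd, or if $p=2$ and $\theta$ lifts along the homomorphism $D\to\Z_2^\times$ given by $c\mapsto-1$, $s\mapsto5$.
This is the case whenever $\Img(\theta)$ is procyclic, in particular if $\Img(\theta)\subseteq1+4\Z_2$.

\begin{thm}\label{thm:main}
Let $(G,\theta)$ be a pro-$p$ pair.
\begin{itemize}
 \item[(i)] There is a principal ideal domain $R$, containing $1/p$ and a primitive $p$-th root of unity, with $(G_R(p),\theta_R)\simeq(G,\theta)$ if and only if $\theta$ is admissible and $(G,\theta)$ is Kummerian.
 \item[(ii)] There is such an $R$ for which all the rings $R_U$ are principal ideal domains if and only if $\theta$ is admissible and $(G,\theta)$ is 1-smooth.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} follows from a statement about arbitrary pairs.
For an open subgroup $U$ of $G$, define the {\sl Kummer defect} $\Delta(U)$ to be the quotient of $H^1(U,\Q_p/\Z_p(\theta))$ by its maximal divisible subgroup.
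It vanishes precisely when $(U,\theta\vert_U)$ is Kummerian.
In any realization of $(G,\theta)$ by a domain $R$, the group $\Delta(U)$ is a subquotient of $\Pic(R_U)$ (see \S~\ref{ssec:rings}).
All these lower bounds are attained by a single ring.

\begin{thm}\label{thm:defect}
For every pro-$p$ pair $(G,\theta)$ with $\theta$ admissible, there is a Dedekind domain $R\supseteq\Q(\mu_p)$ such that $(G_R(p),\theta_R)\simeq(G,\theta)$ and $\Pic(R_U)\simeq\Delta(U)$ for all open subgroups $U$ of $G$.
\end{thm}

The same method describes the analogues of absolute Galois groups.

\begin{thm}\label{thm:full}
Let $\K$ be a field of characteristic 0, let $G$ be a profinite group, and let $\rho\colon G\to\Gal(\bar\K/\K)$ be a continuous homomorphism.
Let $G$ act through $\rho$ on the group $\mu_\infty$ of all roots of unity of $\bar\K$.
Then $\rho$ is isomorphic to the natural map $\pi_1(R)\to\Gal(\bar\K/\K)$, for some principal ideal domain $R\supseteq\K$, if and only if $H^1(G,\mu_\infty)$ is divisible.

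In particular, if $\K$ is algebraically closed, then $G$ is the \'etale fundamental group of a principal ideal domain containing $\K$ if and only if $G^{\ab}$ is torsion-free.
\end{thm}

Two earlier results are close to ours.
Merkurjev and Scavia \cite{ms} showed that a 1-smooth pair has a ``Hilbert 90 module'', a $G$-module which imitates $\bar\K^\times$.
Kucharczyk and Scholze \cite{ks} used the group algebra of $\bar\K^\times$ to realize the absolute Galois group of a field $\K\supseteq\Q(\mu_\infty)$ as the fundamental group of a complex affine scheme, which is in general not Noetherian.
We too begin with the group algebra of such a module.
The difficulty is that its units must be $p$-divisible, while the rings of invariants must end up Noetherian.
We meet both requirements by building the module from finitely generated $\Z$-submodules of continuous cohomology groups.
We then lower the dimension to 1, without creating new units, by an equivariant form of the embedding of GCD domains in B\'ezout domains (cf.\ Cohn \cite{cohn}).
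Class groups are computed by Galois descent, as in Samuel \cite{samuel}.
For a single Dedekind domain, with no condition on its covers, Claborn \cite{claborn} proved that the class group is arbitrary.

Our results do not characterize the Galois groups of fields.
Nor do they decide the Smoothness Conjecture of \cite{dcf}, although for admissible pairs they turn it into a statement about factorial rings (see Remark~\ref{rem:conj}).

\bigskip

{\small
Section~\ref{sec:pairs} collects what we need on pro-$p$ pairs, and establishes the necessity of the conditions in Theorem~\ref{thm:main}.
Section~\ref{sec:bezout} contains the commutative algebra.
Theorems~\ref{thm:main}--\ref{thm:defect} are proved in Section~\ref{sec:prop} (cf.\ Subsection~\ref{ssec:proofs}), and Theorem~\ref{thm:full} in Section~\ref{sec:full}.}

\section{Pro-$p$ pairs and Picard groups}\label{sec:pairs}

Rings are commutative, and cochains on profinite groups are continuous.
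An action of a profinite group is {\sl discrete} if all stabilizers are open.
For a pair $(G,\theta)$ we write $\Z_p(\theta)$ and $\Q_p(\theta)$ for $\Z_p$ and $\Q_p$ with $G$ acting through $\theta$, and we put
\[\mu=\Q_p(\theta)/\Z_p(\theta).\]

\subsection{The Kummer defect}

The next lemma is well known, and we include the short proof.

\begin{lem}\label{lem:defect}
Let $(G,\theta)$ be a pro-$p$ pair, and let $U$ be an open subgroup of $G$.
\begin{itemize}
 \item[(i)] The pair $(U,\theta\vert_U)$ is Kummerian if and only if $\Delta(U)=0$.
 \item[(ii)] The maximal divisible subgroup of $H^1(U,\mu)$ is the image of $H^1(U,\Q_p(\theta))$.
\end{itemize}
\end{lem}

\begin{proof}
By the sequences $0\to\mu[p^{n-1}]\to\mu[p^n]\to\mu[p]\to0$, the pair is Kummerian if and only if all the maps $H^2(U,\mu[p^{n-1}])\to H^2(U,\mu[p^n])$ are injective.
Since $H^2(U,\mu)$ is the direct limit of these groups, this means that all the maps $H^2(U,\mu[p^n])\to H^2(U,\mu)$ are injective.
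By the sequences $0\to\mu[p^n]\to\mu\to\mu\to0$, the latter holds if and only if $H^1(U,\mu)$ is divisible.
This is (i).

The image in (ii) is divisible.
Conversely, let $\xi_0,\xi_1,\ldots\in H^1(U,\mu)$ satisfy $p\xi_{n+1}=\xi_n$.
The group of coboundaries is a quotient of $\mu$, hence divisible.
We may therefore choose, one after the other, cocycles $c_n$ representing $\xi_n$ with $pc_{n+1}=c_n$.
They define a continuous cocycle with values in $\varprojlim(\mu,p)=\Q_p(\theta)$ which lifts $c_0$.
\end{proof}

\subsection{Kummer theory over rings}\label{ssec:rings}

\begin{prop}\label{prop:necessary}
Let $R$ be a domain containing $1/p$ and a primitive $p$-th root of unity, and consider the pair $(G_R(p),\theta_R)$.
\begin{itemize}
 \item[(i)] For every open subgroup $U$, the group $\Delta(U)$ is a quotient of the $p$-primary torsion subgroup of $\Pic(R_U)$.
 \item[(ii)] The orientation $\theta_R$ is admissible.
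\end{itemize}
\end{prop}

\begin{proof}
The kernel of $\pi_1(R_U)\to U$ acts trivially on $\mu$, and it has no quotient of order $p$.
Hence $H^1(U,\mu)=H^1_{\et}(R_U,\mu_{p^\infty})$, and the Kummer sequence reads
\[
 0\longrightarrow R_U^\times\otimes\Q_p/\Z_p\longrightarrow H^1(U,\mu)\longrightarrow\Pic(R_U)[p^\infty]\longrightarrow0.
\]
The group on the left is divisible, which gives (i).

For (ii), let $p=2$.
The character $\theta_R$ factors through the cyclotomic character of $G_{\Z[1/2]}(2)$, the Galois group of the maximal 2-extension of $\Q$ unramified outside $\{2,\infty\}$.
By a theorem of Markshaitis, this group is the free pro-2 product of a copy of $\Z_2$ with the group generated by a complex conjugation (cf.\ \cite[Ex.~11.18]{koch}).
Its cyclotomic character thus lifts to $D$: send the complex conjugation to $c$, and send a generator of $\Z_2$ to any element of $D$ with the same image in $\Z_2^\times$.
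\end{proof}

\subsection{Admissible orientations}

\begin{lem}\label{lem:constants}
If $\theta$ is admissible, then it is the composite of a continuous homomorphism $G\to\Gal(\bar\Q/\Q)$ with the $p$-adic cyclotomic character $\chi$.
\end{lem}

\begin{proof}
Let $P$ be a $p$-Sylow subgroup of $\Gal(\bar\Q/\Q)$, so that $\chi(P)=1+p\Z_p$.
For $p$ odd the latter group is free pro-$p$, and $\chi\vert_P$ has a section.
For $p=2$, choose $P$ to contain a complex conjugation.
Map $D$ to $P$ by sending $c$ to this conjugation and $s$ to an element of $\chi^{-1}(5)\cap P$, and compose with a lift $G\to D$ of $\theta$.
\end{proof}

\section{B\'ezout domains with a group action}\label{sec:bezout}

In this section $G$ is any profinite group.
A {\sl GCD domain} is a domain in which any two elements have a greatest common divisor, and a {\sl B\'ezout domain} is a domain whose finitely generated ideals are principal.
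Two elements are {\sl coprime} if their only common divisors are units.

For a domain $A$ with a discrete action of $G$ by ring automorphisms, we consider two conditions.
\begin{itemize}
 \item[(F)] For every non-zero $f\in A$ and every open subgroup $U$, only finitely many $U$-stable principal ideals of $A$ contain $f$.
 \item[(I)] For every open normal subgroup $N$ and every $g\in G\smallsetminus N$, the elements $g(a)-a$, with $a\in A^N$, generate the unit ideal of $A$.
\end{itemize}

\subsection{Clean extensions}\label{ssec:clean}

\begin{defin}
An extension of domains $B\subseteq B'$ is {\sl clean} if there is a set $\Pi\subseteq B'$ such that every non-zero element of $B'$ has a unique expression
\[
 b\cdot\prod_{\pi\in\Pi}\pi^{n_\pi},
\]
with $b\in B$ and with integers $n_\pi\geq0$ which are almost all zero.
\end{defin}

In other words, the monoid $B'\smallsetminus\{0\}$ is the direct product of $B\smallsetminus\{0\}$ with a free commutative monoid.
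The following facts are immediate.
\begin{itemize}
 \item[(a)] The rings $B$ and $B'$ have the same units.
 \item[(b)] If $B$ is a GCD domain, or is factorial, then so is $B'$. Non-zero coprime elements of $B$ remain coprime in $B'$.
 \item[(c)] The irreducible elements of $B'$ outside $B$ are the associates of the elements of $\Pi$.
 \item[(d)] The union of a well-ordered chain of clean extensions, continuous at limit ordinals, is clean over its first term.
\end{itemize}
Gauss' lemma holds over a GCD domain $B$, and it says that $B\subseteq B[t]$ is clean.
We need a variant of it.

\begin{lem}\label{lem:clean}
Let $a,b$ be non-zero coprime elements of a GCD domain $B$ with fraction field $K$.
Then $B'=B[x,y]/(ax+by-1)$ is a subring of $K[y]$, and it is clean over $B$.
\end{lem}

\begin{proof}
The localizations of $B'$ at $a$, $b$ and $ab$ are the polynomial rings $B_a[y]$, $B_b[x]$ and $B_{ab}[y]=B_{ab}[x]$.
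Since $a$ and $b$ generate the unit ideal of $B'$, we have
\[
 B'=B_a[y]\cap B_b[x]\subseteq K[y]=K[x].
\]
The rings $B_a$, $B_b$ and $B_{ab}$ are GCD domains, and greatest common divisors are preserved by localization.
Powers of $a$ are coprime to powers of $b$, so $B_a\cap B_b=B$.
Every divisor of $a^nb^n$ in $B$ is the product of a divisor of $a^n$ and a divisor of $b^n$, so $B_{ab}^\times=B_a^\times B_b^\times$.

A non-zero $f\in K[y]$ has a content in $K^\times/B_a^\times$ with respect to $B_a[y]$, and a content in $K^\times/B_b^\times$ with respect to $B_b[x]$.
Both map to its content with respect to $B_{ab}[y]=B_{ab}[x]$.
By the two equalities just proved, they come from a unique $\kappa(f)\in K^\times/B^\times$, and $f\in B'$ if and only if $\kappa(f)$ is represented by an element of $B$.
By Gauss' lemma over $B_a$ and $B_b$, the map $\kappa$ is multiplicative.

Choose a generator $\pi$ with $\kappa(\pi)=1$ for each maximal ideal of $K[y]$, and let $\Pi$ be the set of these generators.
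Each non-zero $f\in K[y]$ is uniquely of the form $\lambda\prod\pi^{n_\pi}$ with $\lambda\in K^\times$.
Here $\lambda$ represents $\kappa(f)$, so $f\in B'$ if and only if $\lambda\in B$.
\end{proof}

\begin{prop}\label{prop:bezout}
Let $A$ be a GCD domain with a discrete $G$-action satisfying {\rm (F)}.
Then the action extends to a discrete action on a B\'ezout domain $S\supseteq A$ which satisfies {\rm (F)} and {\rm (I)}, and such that $S^\times=A^\times$ and $S^G$ is not a field.
\end{prop}

\begin{proof}
We first adjoin permuted variables, as in \cite{waterhouse}.
Let $A_1$ be the polynomial ring over $A$ in variables $t_C$ and $t'_C$, where $C$ runs through the cosets of all open normal subgroups of $G$.
The group $G$ permutes them by left translation.
For $n\geq1$, put
\[
 A_{n+1}=A_n[x_{a,b},y_{a,b}]\,/\,(ax_{a,b}+by_{a,b}-1),
\]
where $(a,b)$ runs through all ordered pairs of non-zero coprime elements of $A_n$.
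Extend the action by $g(x_{a,b})=x_{g(a),g(b)}$ and $g(y_{a,b})=y_{g(a),g(b)}$, and let $S$ be the direct limit of the $A_n$.
The action on $S$ is discrete.

Adjoin the variables $t_C,t'_C$, and the pairs $(x_{a,b},y_{a,b})$, one at a time along a well-ordering.
Gauss' lemma, Lemma~\ref{lem:clean} and (b), (d) show that $S$ is a GCD domain, clean over $A$ and over each $A_n$.
By (a), $S^\times=A^\times$.
Two non-zero coprime elements of $S$ lie in some $A_n$ and are coprime there, so they generate the unit ideal of $S$.
Hence $S$ is a B\'ezout domain.
The invariant element $t_G$ is neither zero nor a unit, so $S^G$ is not a field.

Let $N$ be open and normal, and let $g\notin N$.
The variables $t_N$ and $t'_N$ are fixed by $N$.
The differences $t_{gN}-t_N$ and $t'_{gN}-t'_N$ are non-zero and coprime in $A_1$, so they generate the unit ideal of $S$.
This proves (I).

Finally, fix a set $\Pi$ for the clean extension $A\subseteq S$.
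Let $f=a\prod\pi^{n_\pi}$ be non-zero, and let $h=b\prod\pi^{m_\pi}$ be a divisor of $f$ such that $hS$ is $U$-stable.
Then $m_\pi\leq n_\pi$ for all $\pi$, and $b$ divides $a$ in $A$.
By (c), $G$ permutes the elements of $\Pi$ up to units, so the uniqueness of the expression of $h$ shows that $bA$ is $U$-stable.
Condition (F) for $A$ leaves finitely many possibilities for $bA$, and hence for $hS$.
\end{proof}

\subsection{Descent}\label{ssec:descent}

\begin{prop}\label{prop:descent}
Let $S$ be a domain with a discrete $G$-action satisfying {\rm (I)}, and let $U$ be an open subgroup of $G$.
\begin{itemize}
 \item[(i)] For every open normal subgroup $N$ of $G$ contained in $U$, the extension $S^U\subseteq S^N$ is finite \'etale and Galois, with group $U/N$.
 Consequently there is an exact sequence
 \[1\longrightarrow\pi_1(S)\longrightarrow\pi_1(S^G)\longrightarrow G\longrightarrow1.\]
 \item[(ii)] If moreover $S$ is a B\'ezout domain satisfying {\rm (F)}, then $S^U$ is a Dedekind domain or a field, and $\Pic(S^U)\simeq H^1(U,S^\times)$.
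\end{itemize}
\end{prop}

\begin{proof}
As $S$ is integral over $S^N$, the elements in (I) already generate the unit ideal of $S^N$.
Thus $U/N$ acts on $S^N$ with trivial inertia groups, and $S^U\subseteq S^N$ is a Galois extension by \cite[Thm.~1.3]{chr}.
The exact sequence follows by passing to the limit over $N$.

It also follows that $S$ is faithfully flat over $S^U$.
By Galois descent, $I\mapsto IS$ is a bijection from the ideals of $S^U$ to the $U$-stable ideals of $S$.
Assume now the hypotheses of (ii).
If $I\neq0$ is finitely generated, then $IS\simeq I\otimes_{S^U}S$ is principal, so $I$ is invertible by faithfully flat descent.
By (F), every ascending chain of finitely generated ideals of $S^U$ is stationary.
Therefore $S^U$ is Noetherian, and all its non-zero ideals are invertible.

Let $E$ be the fraction field of $S$.
By (I), $U$ acts faithfully on $E$, so $U=\Gal(E/E^U)$, and $E^U$ is the fraction field of $S^U$.
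The bijection above identifies the group of fractional ideals of $S^U$ with $(E^\times/S^\times)^U$.
By Hilbert 90 the sequence
\[
 (E^U)^\times\longrightarrow(E^\times/S^\times)^U\longrightarrow H^1(U,S^\times)\longrightarrow0
\]
is exact, and this gives the class group.
\end{proof}

\section{Pro-$p$ groups that are fundamental groups of principal ideal domains}\label{sec:prop}

In this section $(G,\theta)$ is a pro-$p$ pair with $\theta$ admissible.
By Lemma~\ref{lem:constants}, we may let $G$ act discretely on $k=\bar\Q$ so that it acts on $\mu_{p^\infty}$ through $\theta$.
Let $Z$ be the kernel of the action on $k$; it lies in the kernel of $\theta$.
We identify $\mu$ with $\mu_{p^\infty}\subseteq k^\times$, and we write
\[e\colon\Q_p(\theta)\longrightarrow k^\times\]
for the resulting equivariant homomorphism, with kernel $\Z_p(\theta)$.

\subsection{The group of units}\label{ssec:units}

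Put
\[
 \calV=\varinjlim_N H^1(N,\Q_p(\theta)),
\]
where $N$ runs through the open normal subgroups of $G$.
For cohomology with coefficients in a finite-dimensional $\Q_p$-vector space, restriction to an open normal subgroup is an isomorphism onto the invariants.
Hence $\calV^U=H^1(U,\Q_p(\theta))$ for all open subgroups $U$.
For the same reason, if $W$ is a finite-dimensional $\Q_p$-representation of a finite quotient of $G$, then
\begin{equation}\label{eq:taut}
 H^1(G,\Hom(W,\Q_p(\theta)))\simeq\Hom_G(W,\calV).
\end{equation}

A class in $H^1(U,\Q_p(\theta))$ restricts to a homomorphism $U\cap Z\to\Q_p$.
As $\Q_p$ is torsion-free, the vanishing of this homomorphism is not affected by shrinking $U$.
The classes for which it vanishes form a $G$-stable subspace $\calV_0$ of $\calV$.
Since $\calV$ is a union of finite-dimensional representations of finite quotients of $G$, it is semisimple, and we may write
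\[
 \calV=\calV_0\oplus\bigoplus_{i\in\mathcal I}W_i
\]
with the $W_i$ irreducible and finite-dimensional.

For each $i$, let $L_i$ be the subgroup of $W_i$ generated by the $G$-orbit of a non-zero vector.
It is a $G$-stable free $\Z$-module of finite rank, and it spans $W_i$ over $\Q_p$.
For a subset $J\subseteq\mathcal I$ we put
\[
 V_J=\bigoplus_{i\in J}L_i[1/p]\subseteq\calV,\qquad\text{and}\qquad V=V_{\mathcal I}.
\]
Choose a cocycle $c_i\colon G\to\Hom(W_i,\Q_p(\theta))$ whose class corresponds under \eqref{eq:taut} to the inclusion of $W_i$.
Together, the $c_i$ define a cocycle $c\colon G\to\Hom(V,\Q_p(\theta))$.
For $U$ open and $v\in V^U$, the cocycle $u\mapsto c(u)(v)$ represents the class $v\in H^1(U,\Q_p(\theta))$.

Let $M$ be the abelian group $k^\times\times V$, and set
\begin{equation}\label{eq:action}
 g(a,v)=\big(g(a)\cdot e(c(g)(gv)),\ gv\big).
\end{equation}
The cocycle identity for $c$ says that \eqref{eq:action} is an action of $G$.
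It is discrete because each $c_i$ is continuous.

\begin{prop}\label{prop:M}
The group $M$ is $p$-divisible, and $H^1(U,M)\simeq\Delta(U)$ for all open subgroups $U$ of $G$.
\end{prop}

\begin{proof}
Both $k^\times$ and $V$ are $p$-divisible, and $M/\mu$ is uniquely $p$-divisible.
As $U$ is a pro-$p$ group, $H^1(U,M/\mu)=0$, and there is an exact sequence
\[
 (M/\mu)^U\longrightarrow H^1(U,\mu)\longrightarrow H^1(U,M)\longrightarrow0.
\]
The group $(M/\mu)^U$ is $p$-divisible, so its image lies in the maximal divisible subgroup of $H^1(U,\mu)$.
By Lemma~\ref{lem:defect}--(ii), it remains to prove that the map
\[
 e_\ast\colon H^1(U,\Q_p(\theta))=\calV_0^U\oplus\bigoplus_iW_i^U\longrightarrow H^1(U,M)
\]
is zero.

A class in $\calV_0^U$ is inflated from $U/(U\cap Z)=\Gal(k/k^U)$.
By Hilbert 90, its image in $H^1(U,k^\times)$ is already zero.

For $v\in V^U$, formula \eqref{eq:action} shows that $u\mapsto e(c(u)(v))$ is the coboundary of $(1,v)\in M$.
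So $e_\ast$ vanishes on $L_i^U[1/p]$.
Summing over the finite image of $U$ in $\mathrm{GL}(W_i)$, one sees that $L_i^U$ spans $W_i^U$.
Thus $L_i^U[1/p]$ is dense in $W_i^U$.
Moreover, $c_i$ is bounded on the compact group $U$, so $e_\ast$ vanishes on an open subgroup of $W_i^U$.
Hence it vanishes on all of $W_i^U$.
\end{proof}

\subsection{The group algebra}\label{ssec:algebra}

Let $A=k\otimes_{\Z[k^\times]}\Z[M]$, with the diagonal action of $G$.
This action is discrete.
As a ring, $A$ is the group algebra $k[V]$.
Since $V$ is torsion-free, $A$ is a domain and $A^\times=M$.
We use the following theorem of Gilmer and Parker (cf.\ \cite{gp} and \cite[\S~14]{gilmer}).

\begin{thm}\label{thm:gp}
The group algebra of a torsion-free abelian group $\Lambda$ over a field is a GCD domain.
It is factorial if every non-zero element of $\Lambda$ is divisible in $\Lambda$ by only finitely many integers.
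\end{thm}

If $V\neq0$, then $A$ has elements with infinitely many pairwise non-associate divisors, because $V$ is $p$-divisible.
The next result shows that this does not happen for divisors which are stable under an open subgroup.

\begin{prop}\label{prop:F}
The GCD domain $A$ satisfies {\rm (F)}.
\end{prop}

\begin{proof}
Let $f\in A$ be non-zero, and let $U$ be open.
Choose a finite set $J\subseteq\mathcal I$ such that $f$ is supported in $V_J$.
Choose an open subgroup $N\subseteq U$ which fixes $f$ and acts trivially on $V_J$.
By \eqref{eq:action}, an element $n\in N\cap Z$ acts $k$-linearly on $A$, and it multiplies the monomials of degree $v\in V_J$ by $e(c(n)(v))$.
Hence $f$ is supported in the subgroup
\[
 \Lambda=\{\,v\in V_J\ \mid\ c(n)(v)\in\Z_p\ \text{ for all }n\in N\cap Z\,\}.
\]

We claim that $k[\Lambda]$ is factorial.
Let $v\in\Lambda$ be non-zero.
Since $v\notin\calV_0$, there is $n\in N\cap Z$ with $c(n)(v)\neq0$.
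So $v$ is divisible in $\Lambda$ by only finitely many powers of $p$.
Since $V_J$ is a free $\Z[1/p]$-module, $v$ is divisible by only finitely many integers prime to $p$.
The claim follows from Theorem~\ref{thm:gp}.

Now let $h$ be a divisor of $f$ in $A$ such that $hA$ is $U$-stable.
The domain $A$ is graded by the torsion-free group $V/V_J$, and $f$ is homogeneous for this grading.
So $h$ is homogeneous too, and after multiplying it by a unit we may assume that it is supported in $V_J$.

For $n\in N\cap Z$, the element $n(h)$ is a multiple of $h$ by a unit, and it has the same finite support as $h$.
This unit must then lie in $k^\times$.
In other words, $e(c(n)(v))$ takes the same value at all $v$ in the support of $h$.
After dividing $h$ by one of its monomials, we may therefore assume that $h\in k[\Lambda]$.

The projection $A\to k[\Lambda]$ is $k[\Lambda]$-linear, so $h$ divides $f$ in $k[\Lambda]$.
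As this ring is factorial, there are only finitely many possibilities for $hA$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}--\ref{thm:defect}}\label{ssec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
By Proposition~\ref{prop:F}, we may apply Proposition~\ref{prop:bezout} to $A$.
We obtain a B\'ezout domain $S\supseteq k$ with $S^\times=M$ which satisfies (F) and (I).
Put $R=S^G$.
It contains $\Q(\mu_p)$ because $\theta\equiv1\bmod p$, and it is a Dedekind domain by Proposition~\ref{prop:descent}--(ii).

The group $S^\times$ is $p$-divisible and $\Pic(S)=0$.
By the Kummer sequence, $H^1_{\et}(S,\mu_p)=0$, so $\pi_1(S)$ has no non-trivial pro-$p$ quotient.
The exact sequence of Proposition~\ref{prop:descent}--(i) now gives $G_R(p)\simeq G$, with $R_U=S^U$.
Since $G$ acts on $\mu_{p^\infty}\subseteq S$ through $\theta$, we have $\theta_R=\theta$.
Finally,
\[\Pic(R_U)\simeq H^1(U,M)\simeq\Delta(U)\]
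by Propositions~\ref{prop:descent}--(ii) and~\ref{prop:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Proposition~\ref{prop:necessary} and Lemma~\ref{lem:defect}--(i).
For the converse, take the ring $R$ of Theorem~\ref{thm:defect}.
The Dedekind domain $R_U$ is principal as soon as $\Delta(U)=0$, that is, as soon as $(U,\theta\vert_U)$ is Kummerian.
\end{proof}

\begin{examples}
Let $G$ be finitely generated and let $\theta$ be trivial.
Then $\Delta(U)$ is the Pontryagin dual of the torsion subgroup of $U^{\ab}$.
\begin{itemize}
 \item[(a)] Let $G$ be the pro-$p$ completion of the fundamental group of a closed orientable surface.
 All open subgroups of $G$ have torsion-free abelianization.
 So $G\simeq G_R(p)$ for a ring $R$ such that every $R_U$ is a principal ideal domain.
 \item[(b)] Let $G$ be the Heisenberg group over $\Z_p$, with generators $x,y$ and central commutator $z=[x,y]$.
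 For $m\geq0$, the open normal subgroup $U_m=\langle x^{p^m},y,z\rangle$ has abelianization $\Z_p^2\times\Z/p^m$.
 We get a principal ideal domain $R$ with $G_R(p)\simeq G$, and an \'etale $\Z_p$-tower over $R$ whose $m$-th layer has class group $\Z/p^m$.
\end{itemize}
\end{examples}

\subsection{Cohomology}\label{ssec:cohom}

For a 1-smooth pair, the ring $A$ itself gives a second realization, which has the same cohomology as $G$.

\begin{prop}\label{prop:Kpi1}
Suppose that $(G,\theta)$ is 1-smooth, and put $T=A^G$.
Then $(G_T(p),\theta_T)\simeq(G,\theta)$.
For every open subgroup $U$, the ring $T_U=A^U$ is factorial, and the natural map $H^\bullet(U,\F_p)\to H^\bullet_{\et}(T_U,\F_p)$ is an isomorphism.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:M}, $H^1(U,A^\times)=0$ for all open $U$.
Let $N$ be open and normal, and let $g\notin N$.
There is a homomorphism $\psi\colon\langle g\rangle N\to\mu_p$, trivial on $N$, with $\psi(g)\neq1$.
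It is the coboundary of some $m\in A^\times$.
Then $m\in A^N$, and $g(m)-m=(\psi(g)-1)m$ is a unit.
So $A$ satisfies (I), and Proposition~\ref{prop:descent}--(i) applies.

The scheme $\Spec A$ is the limit of the $k$-tori whose character groups are the finitely generated subgroups of $V$.
Hence $H^n_{\et}(A,\F_p)\simeq\bigwedge^n(V/pV)=0$ for $n\geq1$.
The case $n=1$ gives $(G_T(p),\theta_T)\simeq(G,\theta)$, and the Hochschild--Serre spectral sequence gives the isomorphism in cohomology.

Since $H^1(U,A^\times)=0$, every $U$-stable principal ideal of $A$ has a generator in $A^U$.
In particular, two elements of $A^U$ have a greatest common divisor in $A^U$.
By (F), a non-zero element of $A^U$ has only finitely many divisors up to units.
So $A^U$ is factorial.
\end{proof}

\begin{rem}\label{rem:conj}
The Smoothness Conjecture \cite[\S~14]{dcf} predicts that the classes in $H^n(G,\F_p)$, for $(G,\theta)$ 1-smooth, are sums of corestrictions of cup products of classes of degree 1.
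By Proposition~\ref{prop:Kpi1} one has $H^1(U,\F_p)\simeq T_U^\times/(T_U^\times)^p$.
For admissible $\theta$, the prediction therefore holds if and only if $H^n_{\et}(T,\F_p)$ is spanned by corestrictions of symbols of units of the factorial rings $T_U$.
\end{rem}

\section{The full fundamental group}\label{sec:full}

\subsection{Simple connectedness}

\begin{lem}\label{lem:sc}
Let $k$ be an algebraically closed field of characteristic 0, with a discrete action of a profinite group $G$.
Then the ring $S$ built from $A=k$ in the proof of Proposition~\ref{prop:bezout} has $\pi_1(S)=1$.
\end{lem}

\begin{proof}
Call a $k$-algebra {\sl good} if each of its finite subsets lies in a smooth, finitely generated, factorial $k$-subalgebra with trivial fundamental group.
A finite \'etale cover of a good algebra descends to such a subalgebra, and so it splits.
The field $k$ is good, and the union of a chain of good algebras is good.
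It therefore suffices to prove the following: if $B$ is a good GCD domain with $B^\times=k^\times$, then $B[t]$ and the rings $B'$ of Lemma~\ref{lem:clean} are good.

For a smooth $k$-variety $Y$, pullback is an equivalence between the finite \'etale covers of $Y$ and those of $Y\times\mathbb{A}^1$, because $k$ has characteristic 0 (cf.\ \cite[Exp.~XIII, Prop.~4.6]{sga1}).
This settles the case of $B[t]$.
By gluing, it also shows that a Zariski locally trivial $\mathbb{A}^1$-bundle over $Y$ has the same fundamental group as $Y$.

Now consider $B'$.
Let $B_0\subseteq B$ be a subalgebra as in the definition which contains $a$ and $b$.
A common divisor of $a$ and $b$ in $B_0$ lies in $B^\times=k^\times$, so they are coprime in $B_0$.
By Lemma~\ref{lem:clean}, the ring
\[B_0'=B_0[x,y]/(ax+by-1)\]
is a factorial subring of $B'$.
Each finite subset of $B'$ lies in a subring of this form.

The scheme $\Spec B_0'$ is a Zariski locally trivial $\mathbb{A}^1$-bundle over the complement of $\{a=b=0\}$ in $\Spec B_0$.
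As $B_0$ is factorial, the removed set has codimension at least 2.
By the Zariski--Nagata purity theorem (cf.\ \cite[Exp.~X, Cor.~3.3]{sga1}), its complement has trivial fundamental group.
Hence $B'_0$ is smooth and $\pi_1(B_0')=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}

If $R\supseteq\K$ is a principal ideal domain, then the Kummer sequence gives
\[H^1(\pi_1(R),\mu_\infty)\simeq R^\times\otimes\Q/\Z,\]
which is divisible.

Conversely, suppose that $H^1(G,\mu_\infty)$ is divisible.
The coboundaries form a divisible group, so the group $Z^1(G,\mu_\infty)$ of cocycles is divisible too.
We may thus choose a $\Q$-vector space $\Gamma$ and a surjective homomorphism
\[\Gamma\longrightarrow Z^1(G,\mu_\infty),\qquad\gamma\longmapsto c_\gamma.\]
Make $\Gamma$ into a totally ordered group.
The field $H=\bar\K(\!(\Gamma)\!)$ of Hahn series is algebraically closed (cf.\ \cite{maclane}), and $G$ acts on it by the field automorphisms
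\[
 g\Big(\sum_\gamma a_\gamma X^\gamma\Big)=\sum_\gamma\rho(g)(a_\gamma)\,c_\gamma(g)\,X^\gamma.
\]
Let $k\subseteq H$ be the subfield of elements with open stabilizer.
It is $G$-stable, and it contains $\bar\K$ and all the $X^\gamma$.

The field $k$ is algebraically closed.
Indeed, let $z\in H$ be a root of a non-zero polynomial over $k$.
Some open subgroup of $G$ fixes this polynomial, and permutes its roots.
The roots are distinguished from one another by finitely many of their coefficients, and each coefficient of $g(z)$ is a locally constant function of $g$.
So the stabilizer of $z$ is open.

It follows that $k^\times/\mu_\infty$ is uniquely divisible, so that $H^1(G,\mu_\infty)\to H^1(G,k^\times)$ is onto.
This map is also zero, since $c_\gamma(g)=g(X^\gamma)/X^\gamma$.
Thus $H^1(G,k^\times)=0$.

A field satisfies (F), so we may apply Proposition~\ref{prop:bezout} with $A=k$.
Put $R=S^G$, which contains $\K$.
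By Proposition~\ref{prop:descent}--(ii), $R$ is a Dedekind domain with class group $H^1(G,k^\times)=0$, that is, a principal ideal domain.
By Lemma~\ref{lem:sc} and Proposition~\ref{prop:descent}--(i), $\pi_1(R)\simeq G$.
The natural map to $\Gal(\bar\K/\K)$ is given by the action on $\bar\K\subseteq S$, which is $\rho$.

If $\K$ is algebraically closed, then $H^1(G,\mu_\infty)$ is isomorphic to the Pontryagin dual of $G^{\ab}$.
It is divisible if and only if $G^{\ab}$ is torsion-free.
\qed

\medskip

In this construction only the bottom ring is required to be principal.
We do not know whether Theorem~\ref{thm:main}--(ii) has a counterpart for the full fundamental group.

\begin{question}
Let $G$ be a profinite group all of whose open subgroups have torsion-free abelianization.
Is there a $\mathbb{C}$-algebra $R$ with $\pi_1(R)\simeq G$, all of whose connected finite \'etale covers are principal ideal domains?
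\end{question}

\end{document}
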